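\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,mathtools,amsthm,amssymb}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diver}{\operatorname{div}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tth}{\widetilde h}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\tW}{\widetilde W}
\allowdisplaybreaks

\title[Nonexistence of supersymmetric black rings]{Nonexistence of
Supersymmetric Black Rings in Five-Dimensional Gauged Supergravity with
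Vector Multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider five-dimensional gauged supergravity with any number of abelian
vector multiplets and positive superpotential. This includes the STU
truncation of type IIB supergravity on $S^5$. We prove that if the
supersymmetric Killing field is timelike just outside a regular horizon, then
the horizon cannot have cross-section $S^1\times S^2$, $T^3$, or any other
product of a circle and a closed surface. No rotational symmetry, analyticity
or asymptotic condition is assumed, and the fields need only approach their
near-horizon values at some power rate.

This answers a question left open in 2007 by Kunduri and Lucietti, who found
smooth near-horizon geometries of ring and torus topology in these theories.
The obstruction lies in the exterior. The twist of the Killing field yields a
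degenerate linear equation for its norm. On every static horizon we construct
a positive potential, which provides a barrier for the adjoint equation and
forces the norm either to change sign or to vanish identically near the
horizon. Examples show that the hypotheses on the superpotential and on the
Killing field cannot simply be omitted.
\end{abstract}
\maketitle

\section{Introduction and Results}

Black rings are five-dimensional black holes whose horizon has cross-section
$S^1\times S^2$. They were discovered in vacuum by Emparan and Reall
\cite{ER}, and asymptotically flat supersymmetric examples were found soon
afterwards \cite{EEMR}. The supersymmetric black holes with global
$AdS_5$ asymptotics constructed in \cite{GR1,GR2,CCLP,KLR1} all have spherical
horizons. Whether rings exist in this setting matters for the AdS/CFT
correspondence, since they would represent further $1/16$-BPS states of
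$\mathcal N=4$ Yang--Mills theory. The question was posed by Kunduri, Lucietti
and Reall \cite{KLR2}.

The usual approach is to classify near-horizon geometries. In minimal gauged
supergravity this excludes rings. It was carried out under the assumption of
two rotational symmetries in \cite{KLR2}, and without that assumption by
Grover, Gutowski, Papadopoulos and Sabra \cite{GGPS,GGS}.

Once vector multiplets are present, this approach cannot succeed. Kunduri and
Lucietti \cite{KL} classified the near-horizon geometries with two rotational
symmetries in the $U(1)^3$, or STU, theory. Besides the spherical family,
their list contains the smooth products
\[
AdS_3\times S^2\qquad\text{and}\qquad AdS_3\times T^2,
\]
with constant scalars and cross-sections $S^1\times S^2$ and $T^3$; see also
\cite{CKS}. They left open whether these are the near-horizon limits of black
holes.

The question has remained open. There is a perturbative obstruction to bending
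a supersymmetric string into a thin ring \cite{CER}. The uniqueness theorems
of Lucietti, Ntokos and Ovchinnikov \cite{LO,LNO1,LNO2} use the exterior of
the horizon, but they assume extra symmetry and concern either the minimal
theory or locally spherical horizons. Ring saddles have recently been
considered in the localization approach to black hole entropy \cite{CT}. The
strongest result so far is due to Kayani \cite{Kay2}, who derives the second
rotational symmetry and excludes ring horizons that are non-static and have
varying scalars. His theorem leaves out constant scalars and static horizons,
and in particular the candidate of \cite{KL}.

We show that no static near-horizon geometry can be attached to an exterior in
which the supersymmetric Killing field is timelike. This removes all the
remaining cases.

\subsection{Main definitions and results}
The theory is specified by a cubic form and by gauging constants $\xi_I$; see
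Section~\ref{sec:setup}. Throughout, the superpotential $W=\xi_IX^I$ is
assumed to be positive on the scalar manifold. This holds for the STU model
and for the $U(1)^n$ models of \cite{KL}.

A Killing spinor determines a function $f$ and a Killing field $V$ with
$g(V,V)=-f^2$. As in \cite{GR1,KL}, we describe the outside of a Killing
horizon of $V$ by Gaussian null coordinates on $\mathbb R\times(0,r_0)\times H$,
\begin{equation}\label{eq:GNC}
g=-r^2\tD^2dv^2+2\,dv\,dr+2r\,\tth\,dv+\tg,
\qquad V=\partial_v,\qquad f=r\tD.
\end{equation}
Here $H$ is a closed, connected, oriented $3$-manifold, and a tilde marks a
tensor on $H$ depending smoothly on $r>0$. We write the scalars as $\tX^I$ and
the gauge potentials, locally on $H$, as
$A^I=f\tX^Idv+A^I_r\,dr+\widetilde a^I$ with $v$-independent coefficients. The
spinor also determines a local orthonormal coframe $\tZ^1,\tZ^2,\tZ^3$ for
$\tg$, in which $\tZ=\tZ^1$ is globally defined.

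We say that a family of tensors is $O_*(r^\delta)$ if it is $O(r^\delta)$ as
$r\to0$, and so are all its derivatives with respect to $r\partial_r$ and to
coordinates on $H$.

\begin{definition}[Regular horizon]\label{def:regular}
The horizon is \emph{regular} if, for some $\delta>0$ and in suitable local
gauges, $rA^I_r=O_*(r^\delta)$ and
\[
(\tD,\tth,\tg,\tX^I,\tZ^i,\widetilde a^I)
=(\Delta,h,\gamma,X^I,Z^i,a^I)+O_*(r^\delta),
\]
where the limits are smooth, $\gamma$ is Riemannian, and $X$ takes values in
the scalar manifold. It is \emph{static} if $\Delta\equiv0$. The solution is
\emph{timelike outside the horizon} if $f\neq0$ for all small $r>0$.
\end{definition}

Every smooth horizon is regular, with $\delta=1$. We allow other exponents
because extremal horizons in anti-de Sitter space often involve non-integer
powers of $r$ \cite{HKS}. The word static refers only to the near-horizon
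limit. The timelike condition is the one under which the problem is formulated
in \cite[Section~3.2]{KL}, and it is also assumed in \cite{LO,LNO1,LNO2}.

\noindent\textbf{Theorem \ref{thm:main}.} \emph{Suppose that a supersymmetric
solution is timelike outside a regular horizon with cross-section $H$. Then
$\Delta$ is nowhere zero, and one of the following holds:
\begin{enumerate}
\item[(i)] $H$ is $S^3$ or a lens space, and $\gamma$ is the cohomogeneity-one
metric \eqref{eq:toric-metric};
\item[(ii)] the scalars are constant on $H$, and $(H,\gamma)$ is a compact
quotient of a Berger sphere, of $\mathrm{Nil}$, or of
$\widetilde{SL}_2(\mathbb R)$.
\end{enumerate}
In particular, $H$ is not finitely covered by $S^1\times\Sigma$ for any closed
surface $\Sigma$.}

The statement involves only a collar of the horizon. It therefore applies to
each component of a disconnected horizon, whatever the asymptotics. For the
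STU model, the metrics in (i) are those which Kunduri and Lucietti identified
with the horizons of the black holes of \cite{KLR1}.

Once $\Delta\neq0$ is known, the alternative (i)--(ii) follows from
\cite{KL,Kay2}; we include a short proof. The new assertion is that
$\Delta$ cannot vanish. It has an intrinsic and an extrinsic part.

\noindent\textbf{Proposition \ref{prop:static}} (Positive potential).
\emph{On a static regular horizon there is a smooth function $u>0$ with
$Z=du-uh$.}

\noindent\textbf{Theorem \ref{thm:null}} (Null rigidity). \emph{Suppose that a
supersymmetric solution has a static regular horizon, and that $f\geq0$ for
all small $r>0$, or $f\leq0$ for all small $r>0$. Then $f=0$ for all
sufficiently small $r>0$.}

The two are linked as follows. The function $\tD$ satisfies a linear
second-order equation, which is degenerate because it differentiates in only
three of the four directions transverse to $V$. The function $y=ru$ is
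annihilated by the near-horizon limit of the adjoint operator. Since $u>0$, it
is comparable to $r$, and a suitable convex function of $y$ is a barrier. The
conclusion resembles Hopf's boundary lemma: a positive $f$ cannot vanish at
the horizon to any order greater than one.

\noindent\textbf{Examples and scope.}
The asymptotically flat ring shows that positivity of $W$ is needed, and
$AdS_3\times S^2$ shows that the case $f\equiv0$ occurs.
Theorem~\ref{thm:null} does not cover solutions in which $f$ takes both signs
arbitrarily close to the horizon. For smooth ring horizons of the STU model,
Proposition~\ref{prop:resonance} shows that such an $f$ vanishes to infinite
order unless the scalars satisfy an arithmetic resonance condition. We make no
claim about theories with charged matter or non-abelian gauge fields.

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:setup} collects the supersymmetry equations.
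Section~\ref{sec:horizon} integrates them on the horizon and constructs $u$.
Section~\ref{sec:exterior} treats the exterior and proves the main theorem.
Section~\ref{sec:examples} discusses examples and the STU model. The appendix
states the result on extremal horizons that we use.

\section{Geometric Setup}\label{sec:setup}

We follow the conventions of \cite{GR2,KL}, writing $\xi_I$ for their
$\chi V_I$. On $H$ we identify vectors and $1$-forms by the metric and put
$\alpha\times\beta=\star(\alpha\wedge\beta)$, so that
$\iota_\beta\star\alpha=\alpha\times\beta$.

\subsection{The theory}
Let $\mathcal C(X)=\frac16C_{IJK}X^IX^JX^K$ be a cubic form on $\mathbb R^n$.
Let $\mathcal U$ be an open convex cone on which $\mathcal C>0$ and
$-\log\mathcal C$ has positive definite Hessian. The scalar manifold is
$\mathcal U\cap\{\mathcal C=1\}$. On it we set
\[
X_I=\tfrac16C_{IJK}X^JX^K,\qquad
Q_{IJ}=-\tfrac12\partial_I\partial_J\log\mathcal C
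=\tfrac92X_IX_J-\tfrac12C_{IJK}X^K,
\]
and denote the inverse of $Q_{IJ}$ by $Q^{IJ}$. Then
\begin{equation}\label{eq:special}
X_IX^I=1,\quad X_I\,dX^I=0,\quad Q_{IJ}X^J=\tfrac32X_I,\quad
Q_{IJ}\,dX^J=-\tfrac32dX_I.
\end{equation}
With $F^I=dA^I$ and $W=\xi_IX^I$, the bosonic Lagrangian is
\begin{multline*}
\bigl(\mathrm{Sc}+18W^2-9Q^{IJ}\xi_I\xi_J\bigr)\star_51
-Q_{IJ}F^I\wedge\star_5F^J-Q_{IJ}\,dX^I\wedge\star_5dX^J\\
-\tfrac16C_{IJK}F^I\wedge F^J\wedge A^K.
\end{multline*}
For a null vector $L$, the Einstein equations give
\begin{equation}\label{eq:NEC}
\operatorname{Ric}(L,L)=Q_{IJ}\,g(\iota_LF^I,\iota_LF^J)
+Q_{IJ}L(X^I)L(X^J)\geq0.
\end{equation}
Since $\iota_LF^I$ is orthogonal to $L$, equality holds exactly when
$L(X^I)=0$ and each $\iota_LF^I$ is a multiple of $g(L,\cdot)$.

The STU model has $\mathcal C=X^1X^2X^3$ on the positive octant and
$\xi_I=1/(3\ell)$, where $\ell$ is the radius of $AdS_5$.

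\subsection{The exterior equation and the horizon equations}
The $2$-form bilinears of the Killing spinor are
$J^i=(dr+r\tth)\wedge\tZ^i-f\star\tZ^i$, and the gravitino equation implies
\[
dJ^i=3\epsilon_{1ij}\,\xi_I\bigl(A^I\wedge J^j+\tX^I\star_5J^j\bigr).
\]
These relations do not involve $C_{IJK}$ or the sign of $f$. We need only one
of their consequences away from the horizon. Let $\hat d$ be the exterior
derivative along $H$, and put
\[
\theta=r\partial_r,\qquad D\phi=\hat d\phi-(\theta\phi)\,\tth
\]
for a function $\phi$ on $(0,r_0)\times H$. Then \cite[(33)]{KL} reads
\begin{equation}\label{eq:twist}
\star\bigl(\hat d\tth-\tth\wedge\theta\tth\bigr)
=D\tD+\tD\bigl(\tth+6\tW\tZ+\varepsilon\bigr),
\end{equation}
where the star is that of $\tg$, and $\varepsilon$ is the gauge-invariant
$1$-form
\[
\varepsilon=2\theta\tth
+\tD\,\epsilon_{ijk}\langle\tZ^j,\theta\tZ^k\rangle\tZ^i
+6\tD\,\xi_I\,rA^I_r\,\tZ.
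\]
Equation \eqref{eq:twist} is exact in $r$; its version for the minimal theory
is \cite[(3.10)]{GR1}. At a regular horizon $\varepsilon=O_*(r^\delta)$.

Now pull the solution back by $(v,r)\mapsto(v/\sigma,\sigma r)$ and let
$\sigma\to0$. By Definition~\ref{def:regular} the fields converge smoothly on
compact subsets of $\{r>0\}$ to the \emph{near-horizon geometry}
\begin{equation}\label{eq:NH}
g_0=-r^2\Delta^2dv^2+2\,dv\,dr+2r\,h\,dv+\gamma,\qquad
F^I_0=d(r\Delta X^I)\wedge dv+da^I.
\end{equation}
The limit solves the field equations for $r>0$, and hence for all $r$, since
it is polynomial in $r$. The Killing spinor is parallel for a connection built
from the fields and its length is controlled by $V$, so it converges along a
subsequence. Thus \eqref{eq:NH} is a smooth supersymmetric near-horizon
geometry. With $E=Z^2+iZ^3$, its data satisfy
\begin{align}
dZ&=h\wedge Z-\Delta\star Z,\label{eq:dZ}\\
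dE&=\bigl(h+3WZ-i\Delta Z-3i\xi_Ia^I\bigr)\wedge E,\label{eq:dE}\\
\star dh&=d\Delta+\Delta(h+6WZ),\label{eq:dh}\\
da^I&=-\star N^I,\qquad N^I:=dX^I+X^Ih+3Q^{IJ}\xi_JZ.\label{eq:N}
\end{align}
These are \cite[(34), (35), (44)]{KL}, where the scalar manifold is taken to
be symmetric and $Q^{IJ}$ is written out explicitly. Only \eqref{eq:N} depends
on the cubic form. For general $C_{IJK}$ it is \cite[(1.16)]{Kay2}, with the
opposite sign convention for $Z$ and $F^I$. Since $\star Z=Z^2\wedge Z^3$,
equations \eqref{eq:dE}, \eqref{eq:N} and \eqref{eq:special} give
\begin{equation}\label{eq:divZ}
\diver Z=2\langle h,Z\rangle+6W,\qquad X_IN^I=h+2WZ.
\end{equation}

\subsection{The canonical Killing field}
One rotational symmetry is automatic. It can be obtained from supersymmetry
enhancement \cite{Kay1}. We take it instead from Colling's extension
\cite{Col} of the rigidity theorem of Dunajski and Lucietti \cite{DL}.

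\begin{lemma}\label{lem:K}
There are a smooth function $\Gamma>0$ on $H$ and a constant $C>0$ such that
$K=\Gamma h+d\Gamma$ is a nontrivial Killing field which preserves $\Gamma$,
$h$, $X^I$ and $Z$, and
\begin{equation}\label{eq:K}
|K|^2+\Gamma^2\Delta^2=C^2\Gamma,\qquad
d(\Gamma\Delta X^I)=N^I\times K.
\end{equation}
\end{lemma}

\begin{proof}
The form $h$ is not exact. Indeed, if $h=d\phi$, then \eqref{eq:divZ} gives
$\diver(e^{-2\phi}Z)=6We^{-2\phi}>0$, which is impossible on a closed
manifold. By \eqref{eq:NEC}, Theorem~\ref{thm:Colling} applies. It provides
$\Gamma$, the Killing field $K\not\equiv0$ with $K(\Gamma)=0$, and the first
identity in \eqref{eq:K}. It follows that $\Lie_Kh=0$. The theorem also gives
equality in \eqref{eq:NEC} for
\[
L=\Gamma\partial_v-rK+\tfrac12C^2r^2\partial_r.
\]
Hence $K(X^I)=0$, and $\iota_LF_0^I$ is a multiple of $g_0(L,\cdot)$. Modulo
$dv$,
\[
g_0(L,\cdot)=\Gamma\,dr-r\,d\Gamma,\qquad
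\iota_LF^I_0=-\Gamma\Delta X^Idr-r\,\Gamma\,d(\Delta X^I)+r\,N^I\times K.
\]
The $dr$ components show that the multiple is $-\Delta X^I$. The remaining
components then give the second identity in \eqref{eq:K}.

Finally, $\star N^I$ is closed and $\iota_K\star N^I$ is exact, so
$\Lie_KN^I=0$. Since $X_IN^I=h+2WZ$ and $W>0$, we obtain $\Lie_KZ=0$.
\end{proof}

\section{Horizon identities and rigidity}\label{sec:horizon}

In this section all quantities live on $(H,\gamma)$. We use the notation
\[
\kappa=\frac K\Gamma=h+d\log\Gamma,\qquad \zeta=\Gamma Z,\qquad
x=-\frac{\langle\zeta,K\rangle}{C^2},\qquad w=\zeta\times K.
\]
By \eqref{eq:dZ} we have $d\zeta=\kappa\wedge\zeta-\Delta\star\zeta$, so that
\begin{equation}\label{eq:R}
R:=\star d\zeta=-\frac w\Gamma-\Delta\zeta.
\end{equation}

\subsection{First integrals}
The following relations were found in \cite{KL} under the assumption of two
rotational symmetries. Without that assumption, the constancy of
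$\Gamma^2\Delta$ is due to Kayani \cite{Kay2}.

\begin{proposition}[First integrals]\label{prop:integrals}
There are constants $\Delta_0$ and $c_I$ such that
\begin{equation}\label{eq:integrals}
\Gamma^2\Delta=\Delta_0,\qquad \Gamma X_I=2\xi_Ix+c_I.
\end{equation}
In particular $\Gamma$, $X^I$ and $W$ are smooth functions of $x$, defined on
an open interval containing $x(H)$, and $\Gamma'=2W$. Moreover,
\begin{equation}\label{eq:dx}
C^2dx=R\times K,\qquad
\zeta=dx-x\kappa-\frac{\Gamma\Delta}{C^2}R,
\end{equation}
and, with $P(x)=\Gamma^3-C^2x^2-\Delta_0^2/C^2$,
\begin{equation}\label{eq:P}
|w|^2=C^2P,\qquad |dx|^2=\frac P\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
Contracting the second identity of \eqref{eq:K} with $X_I$ gives
\[
d(\Gamma\Delta)=(h+2WZ)\times K.
\]
Since $\Lie_Kh=0$ and $\langle h,K\rangle=C^2-\Gamma\Delta^2$, Cartan's
formula and \eqref{eq:dh} give
\[
d(\Gamma\Delta^2)=\iota_Kdh=(d\Delta+\Delta h+6W\Delta Z)\times K.
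\]
Subtract $3\Delta$ times the first equation from the second, and use
$h\times K=-d\log\Gamma\times K$. For $\alpha=d(\Gamma^2\Delta)$ the result is
$\Gamma\Delta\,\alpha+\alpha\times K=0$. Pairing with $\alpha$ yields
$\Delta\alpha=0$. Thus $(\Gamma^2\Delta)^2$ is constant, and so is
$\Gamma^2\Delta$.

Next, $\Lie_K\zeta=0$ gives $C^2dx=\iota_Kd\zeta=R\times K$. By \eqref{eq:R}
this is
\begin{equation}\label{eq:dx-w}
C^2\Gamma\,dx=-\Gamma\Delta\,w-w\times K.
\end{equation}
We have
$w\times K=\langle\zeta,K\rangle K-|K|^2\zeta
=-C^2xK-(C^2\Gamma-\Gamma^2\Delta^2)\zeta$.
Substituting this into \eqref{eq:dx-w} proves the second identity in
\eqref{eq:dx}.

Consider the endomorphism $T\alpha=\Gamma\Delta\,\alpha-\alpha\times K$. If
$\alpha\perp K$, then by \eqref{eq:K}
\[
|T\alpha|^2=C^2\Gamma|\alpha|^2,\qquad
T(\Gamma\Delta\,\alpha+\alpha\times K)=C^2\Gamma\,\alpha.
\]
So $T$ is injective on $K^\perp$, and \eqref{eq:dx-w} gives $T(dx)=-w$. Since
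$dx\perp K$ and $|w|^2=\Gamma^2|K|^2-C^4x^2=C^2P$, we obtain \eqref{eq:P}.

Put $\beta^I=dX^I-X^Id\log\Gamma$. Then
$N^I=\beta^I+X^I\kappa+3Q^{IJ}\xi_JZ$, and
$d(\Gamma\Delta X^I)=\Gamma\Delta\,\beta^I$ because
$\Gamma\Delta=\Delta_0/\Gamma$. Hence \eqref{eq:K} becomes
\[
T\beta^I=\frac3\Gamma\,Q^{IJ}\xi_J\,w.
\]
By \eqref{eq:special}, $Q_{IJ}\beta^J=-\frac3{2\Gamma}d(\Gamma X_I)$. Therefore
\[
T\bigl(d(\Gamma X_I)\bigr)=-2\xi_Iw=T(2\xi_I\,dx).
\]
Both arguments are orthogonal to $K$, so they agree. This proves
\eqref{eq:integrals}.

The map $\frac13\nabla\log\mathcal C$ is a diffeomorphism of the convex cone
$\mathcal U$ onto an open set, and it sends the point $(X^I/\Gamma)$ to
$(\Gamma X_I)$. Thus $X/\Gamma$, and with it $\Gamma$ and $X$, is a smooth
function of $x$. Differentiating $\Gamma X_I=2\xi_Ix+c_I$ and contracting with
$X^I$ gives $\Gamma'=2W$.
\end{proof}

When $x$ is constant we recover the homogeneous solutions of
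\cite[Section~3.3.1]{KL}.

\begin{lemma}\label{lem:homogeneous}
Suppose that $x$ is constant. Then $X^I$ and $\Delta$ are constant,
$h=-3WZ$, and $Z$ is a unit Killing field with $dZ=-\Delta\star Z$. The local
spaces of orbits of $Z$ have constant Gaussian curvature
\begin{equation}\label{eq:k}
k=\Delta^2+9\bigl(Q^{IJ}\xi_I\xi_J-W^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:integrals}, $\Gamma$, $X^I$ and $\Delta$ are constant
and $w=0$. Thus $\Gamma h=K=-C^2xZ/\Gamma$ is a nonzero constant multiple of
$Z$. Hence $Z$ is Killing, and $\diver Z=0$ gives $h=-3WZ$. Now
\eqref{eq:dZ} gives $dZ=-\Delta\star Z$, and \eqref{eq:dE} becomes
$dE=i\varpi\wedge E$ with $\varpi=-\Delta Z-3\xi_Ia^I$. By \eqref{eq:N},
$d\varpi=k\,Z^2\wedge Z^3$. These are the structure equations of a surface of
curvature $k$.
\end{proof}

\subsection{Static horizons}
We now construct the potential that will control the exterior.

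\begin{proposition}[Positive potential]\label{prop:static}
On a static regular horizon there is a smooth function $u>0$ with
\begin{equation}\label{eq:u}
Z=du-uh.
\end{equation}
\end{proposition}

\begin{proof}
For $\Delta=0$, \eqref{eq:dx} reads $\Gamma Z=dx-x\kappa$, which is
\eqref{eq:u} with $u=x/\Gamma$. We have to show that $x>0$.

The field $x\kappa=(x/\Gamma)K$ is divergence-free, and
$\langle Z,dx\rangle=|dx|^2/\Gamma$. Using \eqref{eq:divZ}, \eqref{eq:P} and
$\Gamma'=2W$, we find
\begin{equation}\label{eq:laplace-x}
\begin{aligned}
\diver\nabla x=\diver\zeta
&=2\langle K,Z\rangle+6W\Gamma-\langle Z,d\Gamma\rangle\\
&=\frac{6W\Gamma^2-2C^2x}{\Gamma}-\frac{2WP}{\Gamma^2}
=\Bigl(\frac P\Gamma\Bigr)'.
\end{aligned}
\end{equation}

The form $\kappa$ is closed by \eqref{eq:dh}, and it is nowhere zero because
$|K|^2=C^2\Gamma$. Let $S$ be a leaf of $\ker\kappa$, with induced metric
$\gamma_S$. It is connected, oriented and complete. The flow of $K$ is
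transverse to the leaves and permutes them. The saturations of the leaves by
this flow are therefore open, and any two are equal or disjoint. Since $H$ is
connected, $S$ meets every orbit of $K$. In particular, $x$ attains on $S$ its
maximum and its minimum over $H$.

Locally $K=\partial_t$ and $\gamma=\gamma_S+C^2\Gamma\,dt^2$. Thus
$\diver_S(\Gamma^{1/2}Y)=\Gamma^{1/2}\diver Y$ for every $K$-invariant field
$Y$ tangent to the leaves. Let $s=s(x)$ satisfy $s'=\Gamma^{-1/2}$, and put
\[
\omega=\frac12\,\Gamma^{1/2}\Bigl(\frac P{\Gamma^2}\Bigr)'.
\]
By \eqref{eq:P} and \eqref{eq:laplace-x}, on $S$ we have
\[
\diver_S\nabla s=\Gamma^{1/2}\diver\frac{\nabla x}\Gamma=2\omega,\qquad
\operatorname{Hess}_Ss\,(\nabla s,\cdot)
=\frac12\,d\Bigl(\frac P{\Gamma^2}\Bigr)=\omega\,ds.
\]
Hence the trace-free part of $\operatorname{Hess}_Ss$ vanishes where
$ds\neq0$. It also vanishes in the interior of $\{ds=0\}$. By continuity,
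\[
\operatorname{Hess}_Ss=\omega\,\gamma_S\qquad\text{on }S.
\]
Rotating $\nabla s$ through a right angle therefore gives a Killing field of
$S$, whose zeros are the critical points of $x$. At such a point its flow
rotates the tangent plane with angular speed $|\omega|$. An isometry of a
connected surface is determined by its value and differential at one point. So
either the Killing field vanishes identically, and then $\omega\equiv0$, or at
each zero $\omega\neq0$ and $2\pi/|\omega|$ is the least period of the flow.
In both cases
\begin{equation}\label{eq:speeds}
|\omega|\ \text{ takes the same value at the maximum and at the minimum of }x.
\end{equation}

At a critical point $P=0$. Thus $C|x|=\Gamma^{3/2}>0$ there, and
\begin{equation}\label{eq:omega}
\omega=\frac{P'}{2\Gamma^{3/2}}=3W\sqrt\Gamma-C\operatorname{sgn}x.
\end{equation}
At the maximum $\omega\leq0$. Since $W>0$, this forces $x>0$ and
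$|\omega|<C$ at that point. If the minimum of $x$ were negative, then
\eqref{eq:omega} would give $\omega>C$ there, contradicting
\eqref{eq:speeds}. As the minimum is not zero, it is positive.
\end{proof}

\begin{remark}[Relation with conical singularities]
Condition \eqref{eq:speeds} is an invariant form of the balancing condition
used in \cite{KLR2,KL} to detect conical singularities on explicit ring
horizons. Here it serves only to fix the sign of $x$, and for this purpose no
information about $C_{IJK}$ is needed.
\end{remark}

\subsection{Non-static horizons}
The next statement is due to Kayani \cite{Kay2}, with the local metrics going
back to \cite{KL}. It follows quickly from the identities above.

\begin{proposition}\label{prop:nonstatic}
Suppose that $\Delta_0\neq0$.
\begin{enumerate}
\item[(i)] If $x$ is not constant, then $K$ and $R$ are commuting Killing
fields, and $H$ is $S^3$ or a lens space. Where $dx\neq0$ there are local
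coordinates with $K=\partial_{\phi_1}$, $R=\partial_{\phi_2}$ and
\begin{multline}\label{eq:toric-metric}
\gamma=\frac\Gamma P\,dx^2+\frac1{\Gamma^2}\Bigl[
(C^2\Gamma^3-\Delta_0^2)\,d\phi_1^2+2C^2\Delta_0x\,d\phi_1d\phi_2\\
+C^2(\Gamma^3-C^2x^2)\,d\phi_2^2\Bigr].
\end{multline}
\item[(ii)] If $x$ is constant, then the scalars are constant and
$(H,\gamma)$ is a compact quotient of a Berger sphere, of $\mathrm{Nil}$, or
of $\widetilde{SL}_2(\mathbb R)$.
\end{enumerate}
In neither case is $H$ finitely covered by the product of a circle and a
closed surface.
\end{proposition}

\begin{proof}
(i) The field $K$ preserves $\gamma$ and $\zeta$, so $[K,R]=0$. By
\eqref{eq:dx}, $R(x)=0$. Since $\langle R,\zeta\rangle=-\Delta_0$ and
$\iota_Rd\zeta=0$, we have $\Lie_R\zeta=0$. Equations \eqref{eq:dh} and
\eqref{eq:integrals} give
\[
\star d\kappa=\Delta\Bigl(\kappa+\frac{6W}\Gamma(\zeta-dx)\Bigr).
\]
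Using both identities in \eqref{eq:dx}, we deduce
\[
\iota_Rd\kappa=\Delta\Bigl(1-\frac{6Wx}\Gamma\Bigr)\kappa\times R
=-d\Bigl(\frac{C^2\Delta_0x}{\Gamma^3}\Bigr)=-d\langle\kappa,R\rangle.
\]
Thus $\Lie_R\kappa=0$. Because $\Delta\neq0$, the second identity in
\eqref{eq:dx} now shows that the flow of $R$ preserves the $1$-form dual to
$R$.

On $\{dx\neq0\}$ the $1$-forms $K$, $R$, $dx$ are therefore an $R$-invariant
coframe. The last is orthogonal to the first two, $|dx|^2=P/\Gamma$, and
\[
|K|^2=\frac{C^2\Gamma^3-\Delta_0^2}{\Gamma^2},\qquad
\langle K,R\rangle=\frac{C^2\Delta_0x}{\Gamma^2},\qquad
|R|^2=\frac{C^2P+\Delta_0^2}{\Gamma^2}.
\]
These are functions of $x$, so $R$ is Killing on this set. The commuting frame
$K$, $R$, $\nabla x/|\nabla x|^2$ gives \eqref{eq:toric-metric}.

Where $dx=0$ we have $w=0$, and hence
\begin{equation}\label{eq:poles}
K=-\frac{C^2x}{\Gamma^2}\,\zeta,\qquad R=-\frac{\Delta_0}{\Gamma^2}\,\zeta.
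\end{equation}
The Killing field $K$ does not vanish on any open set. So in the interior of
$\{dx=0\}$ the field $R$ is locally a constant multiple of $K$. By continuity
$R$ is Killing on all of $H$.

The closure of the group generated by $K$ and $R$ is a torus acting
effectively and preserving $x$. Its orbits have dimension at most two, so it
is a $2$-torus. By \eqref{eq:poles}, the generator $\Delta_0K-C^2x_iR$
vanishes on $\{x=x_i\}$, where $x_1<x_2$ are the extreme values of $x$. A
closed oriented $3$-manifold with an effective, non-free $2$-torus action is a
union of two solid tori whose cores are the singular orbits \cite{Mos}. The
two generators just found are linearly independent, so the meridians of the
solid tori are not parallel. Hence $H$ is $S^3$ or a lens space.

(ii) By Lemma~\ref{lem:homogeneous}, $H$ carries a unit Killing field with
constant nonzero twist and constant transverse curvature $k$. Its universal
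cover is then a Berger sphere (possibly round), $\mathrm{Nil}$ or
$\widetilde{SL}_2(\mathbb R)$, according as $k>0$, $k=0$ or $k<0$.

Finally, a product $S^1\times\Sigma$ has geometry $S^2\times\mathbb R$,
$\mathbb R^3$ or $\mathbb H^2\times\mathbb R$, and a closed $3$-manifold
admits at most one of the eight geometries \cite[Theorem~5.2]{Scott}.
\end{proof}

\section{The exterior obstruction}\label{sec:exterior}

We return to the full solution. On $B=(0,r_0)\times H$ we use the measure
$d\nu=r^{-1}dr\,d\mu_{\tg}$. Inner products, stars and divergences are those
of the metrics $\tg$ on the slices $\{r\}\times H$, except in the limit
operator \eqref{eq:A0}, where they are those of $\gamma$.

\subsection{The exact twist identity}
For $\psi\in C^2(B)$ put $U_\psi=D\psi-2\psi\,\theta\tth$ and
\begin{equation}\label{eq:A}
\mathcal A\psi=\diver U_\psi-\theta\langle\tth,U_\psi\rangle
-\Bigl\langle\tth+6\tW\tZ+\varepsilon
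+\tfrac12\operatorname{tr}_{\tg}(\theta\tg)\,\tth,\;U_\psi\Bigr\rangle.
\end{equation}

\begin{proposition}[Exact twist identity]\label{prop:twist}
For every compactly supported $\psi\in C^2(B)$,
\begin{equation}\label{eq:weak}
\int_B\tD\,\mathcal A\psi\,d\nu=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau=r^{-1}dr+\tth$, and let $q$ denote the left-hand side of
\eqref{eq:twist}. On $B$ we have
\[
d\psi=D\psi+(\theta\psi)\,\tau,\qquad
d\tau=\tau\wedge\theta\tth+\star q.
\]
Therefore
\[
d(\psi\,\tau\wedge d\tau)
=D\psi\wedge\tau\wedge\star q+2\psi\,\tau\wedge\theta\tth\wedge\star q
=-\langle U_\psi,q\rangle\,\frac{dr}r\wedge\operatorname{vol}_{\tg}.
\]
Stokes' theorem and \eqref{eq:twist} give
\[
\int_B\bigl\langle U_\psi,\;\hat d\tD-(\theta\tD)\tth
+\tD(\tth+6\tW\tZ+\varepsilon)\bigr\rangle\,d\nu=0.
\]
Integrate the first term by parts along $H$ and the second in $r$, using
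$\theta(d\mu_{\tg})=\frac12\operatorname{tr}_{\tg}(\theta\tg)\,d\mu_{\tg}$.
This yields \eqref{eq:weak}.
\end{proof}

Replacing the fields in \eqref{eq:A} by their limits gives the operator
\begin{equation}\label{eq:A0}
\mathcal A_0\psi=\diver D_0\psi-\theta\langle h,D_0\psi\rangle
-\langle h+6WZ,D_0\psi\rangle,\qquad
D_0\psi=\hat d\psi-(\theta\psi)h.
\end{equation}
At a regular horizon, $\mathcal A-\mathcal A_0$ is an operator of order at
most two in $\theta$ and in derivatives along $H$, with coefficients
$O(r^\delta)$.

\begin{lemma}\label{lem:y}
Let the horizon be static, let $u$ be as in Proposition~\ref{prop:static}, and
set $y=ru$. Then, for every $\Psi\in C^2(0,\infty)$,
\[
\mathcal A_0\bigl(\Psi(y)\bigr)=r^2\,\Psi''(y).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:u}, $D_0y=r(du-uh)=rZ$. Hence \eqref{eq:divZ} gives
\[
\mathcal A_0y=r\bigl(\diver Z-2\langle h,Z\rangle-6W\bigr)=0.
\]
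The claim follows from the chain rule
$\mathcal A_0(\Psi(y))=\Psi'(y)\,\mathcal A_0y+\Psi''(y)\,|D_0y|^2$.
\end{proof}

\subsection{Null rigidity and the main theorem}

\begin{theorem}[Null rigidity]\label{thm:null}
Suppose that a supersymmetric solution has a static regular horizon, and that
$f\geq0$ for all small $r>0$, or $f\leq0$ for all small $r>0$. Then $f=0$ for
all sufficiently small $r>0$.
\end{theorem}

\begin{proof}
After decreasing $r_0$, we may assume that $\tD$ does not change sign on $B$.
Since the horizon is static, $\tD=O(r^\delta)$. Since $u>0$ and $H$ is
compact, $y=ru$ is bounded above and below by positive multiples of $r$.

Put $a=\delta/4$. For a small $y_0>0$ define
\[
\Psi(y)=(e-1)_+^3,\qquad e=\Bigl(\frac{y_0}{y}\Bigr)^{a}.
\]
This function is $C^2$ and vanishes for $y\geq y_0$. For $y<y_0$,
\[
y\Psi'=-3ae(e-1)^2,\qquad
y^2\Psi''=3a(1+a)\,e(e-1)^2+6a^2e^2(e-1).
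\]
Consequently
\begin{equation}\label{eq:convex}
y^2\Psi''\geq y|\Psi'|\geq3a\Psi>0\quad\text{for }y<y_0,\qquad
y^2\Psi''=O(y^{-3\delta/4})\quad\text{as }y\to0.
\end{equation}

Let $\psi=\Psi(y)$. Its derivatives of order at most two, with respect to
$\theta$ and along $H$, are bounded by a fixed multiple of
$\Psi+y|\Psi'|+y^2\Psi''$. By \eqref{eq:convex} they are then bounded by a
fixed multiple of $y^2\Psi''$. Lemma~\ref{lem:y} therefore gives
\[
\bigl|\mathcal A\psi-u^{-2}y^2\Psi''\bigr|\leq M\,y^\delta\,y^2\Psi'',
\]
where $M$ does not depend on $y_0$. Fix $y_0$ so small that
$\{y\leq y_0\}\subset\{r<r_0/2\}$ and $My_0^\delta<\min_Hu^{-2}$. Then
\begin{equation}\label{eq:positive}
\mathcal A\psi>0\ \text{ on }\{y<y_0\},\qquad
\mathcal A\psi=0\ \text{ on }\{y\geq y_0\}.
\end{equation}

Let $\chi$ be a smooth function with $\chi=0$ on $(0,1]$ and $\chi=1$ on
$[2,\infty)$. For small $\sigma>0$, apply Proposition~\ref{prop:twist} to
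$\psi_\sigma=\chi(r/\sigma)\,\psi$. The $\theta$-derivatives of
$\chi(r/\sigma)$ are bounded independently of $\sigma$. Hence
\[
|\tD\,\mathcal A\psi_\sigma|\leq M'\,r^{\delta}\,r^{-3\delta/4}
=M'\,r^{\delta/4},
\]
with $M'$ independent of $\sigma$. The right-hand side is integrable with
respect to $d\nu$ on $\{y\le y_0\}$. By dominated convergence,
\[
\int_B\tD\,\mathcal A\psi\,d\nu=0.
\]
The integrand does not change sign. By \eqref{eq:positive}, $\tD=0$ on
$\{y<y_0\}$, and this set contains a collar of the horizon.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that a supersymmetric solution is timelike outside a regular horizon
with cross-section $H$. Then $\Delta$ is nowhere zero, and one of the
following holds:
\begin{enumerate}
\item[(i)] $H$ is $S^3$ or a lens space, and $\gamma$ is the cohomogeneity-one
metric \eqref{eq:toric-metric};
\item[(ii)] the scalars are constant on $H$, and $(H,\gamma)$ is a compact
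quotient of a Berger sphere, of $\mathrm{Nil}$, or of
$\widetilde{SL}_2(\mathbb R)$.
\end{enumerate}
In particular, $H$ is not finitely covered by $S^1\times\Sigma$ for any closed
surface $\Sigma$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:integrals}, $\Delta=\Delta_0/\Gamma^2$ with
$\Delta_0$ constant. The function $f$ has no zeros on a connected collar, so
it has a strict sign there. If $\Delta_0=0$, this contradicts
Theorem~\ref{thm:null}. Hence $\Delta_0\neq0$, and
Proposition~\ref{prop:nonstatic} gives the remaining assertions.
\end{proof}

\section{Examples and the STU model}\label{sec:examples}

\subsection{The asymptotically flat ring}
The ring of \cite{EEMR} solves the ungauged theory, in which $W=0$. It is
timelike outside a smooth static horizon, so Theorem~\ref{thm:null} fails
without the gauging.

The limit operator shows why. Suppose that $\Delta=0$, that $h\neq0$ is
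parallel, and that $W$ and $\langle h,Z\rangle$ are constant. Then
\eqref{eq:A0} gives
\[
\mathcal A_0r^{-m}
=m\bigl((m-1)|h|^2-6W\langle h,Z\rangle\bigr)r^{-m}.
\]
By duality, the zeros of this polynomial in $m$ are the exponents for which
$\tD=r^m$ solves the limit equation. For the asymptotically flat ring they are
$m=0$ and $m=1$, and the second allows $\tD$ to be positive while tending to
zero. For $AdS_3\times S^2$ in the gauged theory $h=-3WZ$, and the zeros are
$m=0$ and $m=-1$. Neither mode decays.

\subsection{Static horizons of the STU model}
In the STU model the static horizons can be listed. The following corollary
recovers the static part of the classification in \cite{KL} without assuming
any symmetry.

\begin{corollary}\label{cor:STU}
On a static regular horizon of the STU model the scalars are constant,
$h=-3WZ$, and $Z$ is parallel. The universal cover of $H$ is the product of a
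line and a surface of constant curvature $k$, where
\begin{equation}\label{eq:ratio}
\frac k{9W^2}
=\frac{2\bigl((X^1)^2+(X^2)^2+(X^3)^2\bigr)}{(X^1+X^2+X^3)^2}-1.
\end{equation}
\end{corollary}

\begin{proof}
Here $X_I=1/(3X^I)$, so $\Gamma^3=27\prod_I(2\xi_Ix+c_I)$. Thus $P$ is a cubic
polynomial with leading coefficient $p>0$. Suppose that $x$ has distinct
extreme values $x_1<x_2$. They are positive by the proof of
Proposition~\ref{prop:static}. Since $P$ vanishes at both and is nonnegative
between them, $P=p(x-x_1)(x-x_2)(x-x_3)$ with $x_3\geq x_2$. By
\eqref{eq:omega},
\[
|\omega(x_i)|=\frac{p(x_2-x_1)}{2C}\cdot\frac{x_3-x_i}{x_i},\qquad i=1,2.
\]
This is strictly larger for $i=1$, contradicting \eqref{eq:speeds}. Hence $x$
is constant and Lemma~\ref{lem:homogeneous} applies. The field $Z$ is Killing
and closed, so it is parallel. Finally, \eqref{eq:ratio} follows from
\eqref{eq:k} and $Q^{IJ}=2(X^I)^2\delta^{IJ}$.
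\end{proof}

All three signs of $k$ occur, and $k>0$ gives the ring horizon of \cite{KL}.
Regarded as spacetimes, these near-horizon geometries have $f\equiv0$. They
realize the conclusion of Theorem~\ref{thm:null}, and they show that some
hypothesis on $V$ is needed in Theorem~\ref{thm:main}.

\subsection{Ring horizons without a sign condition}
If no sign is imposed on $f$, the twist identity still constrains its leading
Taylor coefficient.

\begin{proposition}[Resonance condition]\label{prop:resonance}
Consider a supersymmetric solution of the STU model with a smooth horizon of
cross-section $S^1\times S^2$. Then the horizon is static. Either $f$ vanishes
to infinite order along it, or the constant \eqref{eq:ratio} equals
\[
\frac{m(m+1)}{j(j+1)}
\]
for some positive integers $m$ and $j$. In particular, if this constant is
irrational and the solution is connected and real-analytic up to the horizon,
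then $V$ is null everywhere.
\end{proposition}

\begin{proof}
The horizon is static by Proposition~\ref{prop:nonstatic}. So
Corollary~\ref{cor:STU} applies, and the topology of $H$ forces $k>0$. Suppose
that $\tD=r^m\phi+O(r^{m+1})$ with $m\geq1$ and $\phi\not\equiv0$. Given
$\psi\in C_c^\infty((0,\infty)\times H)$, apply \eqref{eq:weak} to
$\psi(r/\sigma,\cdot)$, divide by $\sigma^m$, and let $\sigma\to0$. This gives
\[
\int r^m\phi\;\mathcal A_0\psi\;\frac{dr}r\,d\mu_\gamma=0.
\]
Since $h=-3WZ$ and $Z$ is parallel,
\[
\mathcal A_0\psi=\diver\nabla\psi+3W(2\theta-1)Z(\psi)
+9W^2(\theta^2-\theta)\psi.
\]
Integrating by parts, we obtain
\[
\diver\nabla\phi+3W(2m+1)Z(\phi)+9W^2m(m+1)\phi=0.
\]
Multiply by $Z(\phi)$ and integrate over $H$. The first and third terms
contribute nothing because $Z$ is Killing, so $Z(\phi)=0$. Thus $\phi$ defines
an eigenfunction on the round sphere of curvature $k$, with eigenvalue
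$9W^2m(m+1)>0$. This eigenvalue must equal $kj(j+1)$ for some $j\geq1$.
\end{proof}

\appendix
\section{Intrinsic rigidity of extremal horizons}

Lemma~\ref{lem:K} uses the following result of Colling, which extends the
vacuum theorem of \cite{DL}. We state it for metrics of the form
\eqref{eq:NH}; in the notation of \cite{Col}, $X=h$ and $F=-\Delta^2$.

\begin{theorem}[{\cite[Theorem~1, its proof in Section~3.2, and
Proposition~5]{Col}}]\label{thm:Colling}
Let $g_0$ be a smooth near-horizon metric as in \eqref{eq:NH}, with $H$ closed
and connected. Suppose that $g_0$ satisfies the null energy condition and that
$h$ is not exact. Then there is a smooth function $\Gamma>0$ such that
$K=\Gamma h+d\Gamma$ is a nontrivial Killing field of $\gamma$ with
$K(\Gamma)=0$. The function
\[
C^2=\Gamma\Delta^2+\frac{|K|^2}{\Gamma}
\]
is constant, and the null vector field
$L=\Gamma\partial_v-rK+\frac12C^2r^2\partial_r$ satisfies
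$\operatorname{Ric}_{g_0}(L,L)=0$.
\end{theorem}

The constant $C^2$ is $-A$ in \cite{Col}. The field $L$ is the null vector
$\ell$ associated there with the pair $(\Gamma,K)$, and the last assertion is
the vanishing of the matter term in the divergence identity of that paper.

\end{document}
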